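\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{A Short Construction of Shellable Balls\\ with Prescribed $h$-Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Kolins' sufficient conditions for a vector to be the $h$-vector of a triangulated ball.
One construction, with no induction and no distinction between even and odd dimensions, produces a shellable ball, and it works under weaker hypotheses.
We also shorten the proof of Kolins' result that the Billera--Lee conditions are not sufficient in any dimension greater than four.
\end{abstract}

\section{Introduction}

The face numbers of simplicial polytopes are described completely by the $g$-theorem of Billera and Lee \cite{BL1} and Stanley \cite{Stanleyg}.
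No such description is known for triangulated balls of arbitrary dimension.

In \cite{BL2}, Billera and Lee proposed a list of conditions that would characterize the $h$-vectors of balls.
Lee and Schmidt \cite{LS} and Kolins \cite{Kolins} verified the proposal in dimensions three and four.
Kolins also showed that it fails in every higher dimension, and he gave a general construction of balls with prescribed $h$-vectors.
Grisales G\'omez, Murai and Novik \cite{GMN} recently characterized the $h$-vectors of balls of dimensions five and six.
They quote Kolins' construction for the sufficiency half of their result.

The main purpose of this paper is to give a simpler proof of the construction theorem.
The only earlier proof that we know of is the one in \cite{Kolins}.
It removes a ball from a Billera--Lee sphere, choosing the facets to be removed by an induction with four intermediate claims.
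A drop in the middle of the $h$-vector needs a separate argument, and the details are given for even dimensions.
Shellability is proved in an appendix by a second long induction.

We keep the plan of deleting facets from a Billera--Lee sphere, but we define those facets in one step and shell the sphere so that they come last.
Three observations keep the proof short.
First, one comparison with Macaulay's theorem shows that the choices made in different degrees are compatible.
Second, one inequality about interlacing sequences shows that each proposed restriction face is new.
Third, the other half of the shelling condition follows by counting ridges.
From the literature we use only Macaulay's theorem and standard facts about shellings.
The resulting theorem allows the $h$-vector to peak anywhere in its first half.

Several ingredients are borrowed.
The sphere and its description by monomials come from Billera and Lee \cite{BL1} and Kalai \cite{Kalai}.
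Lee \cite{Lee} proved that such spheres are shellable, and other shellings of them appear in \cite{LS} and \cite{GG}.
Our restriction faces are essentially those in the appendix of \cite{Kolins}, and selecting the available monomials in reverse-lexicographic order is also Kolins' idea.
The use of interlacing, and of a lexicographic order governed by parity, is adapted from work of Rambau \cite{Rambau} and of Rambau and Santos \cite{RS} on triangulations of cyclic polytopes.
The ridge count is in the spirit of Kalai's count for acyclic orientations \cite{KalaiGraph}.

Section \ref{S:Background} collects the background, and section \ref{S:Known} states Kolins' two theorems.
Section \ref{S:Counter} gives a shortened proof of his counterexamples and is not used later.
Section \ref{S:Const} contains the construction, and section \ref{S:Cons} derives the earlier sufficient conditions from it.

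\section{Notation and Background}\label{S:Background}

We follow the terminology of \cite{StanleyCCA}.
Let $\Delta$ be a pure simplicial complex of dimension $d-1$ with $f_{i-1}$ faces of size $i$.
Its \emph{$h$-vector} $(h_0,\ldots,h_d)$ is given by $\sum_i h_it^i=\sum_i f_{i-1}t^i(1-t)^{d-i}$.
We set $h_i=0$ for $i<0$ and $i>d$, and we write $g_i=h_i-h_{i-1}$.
A \emph{ridge} is a face of size $d-1$.
For integers $a$ and $b$, $[a,b]$ is the set of integers $x$ with $a\le x\le b$.

An ordering of the facets of $\Delta$ is a \emph{shelling} if every facet $G$ has a subset $r(G)$, its \emph{restriction face}, such that
\begin{itemize}
\item[(S1)] $r(G)$ is contained in no earlier facet, and
\item[(S2)] for every $w\in r(G)$, the ridge $G\setminus\{w\}$ is contained in an earlier facet.
\end{itemize}
In that case $h_i$ is the number of facets with $|r(G)|=i$.
An initial segment of a shelling is a shelling of the complex that it generates, with the same restriction faces.
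A shellable complex in which no ridge lies in more than two facets is a ball or a sphere \cite{DK}.
It is a ball when $h_d=0$, because $h_d$ is the reduced Euler characteristic up to sign.

Two weakly increasing integer sequences of the same length are compared in the \emph{rev-lex order} by declaring $\mu\prec\lambda$ if $\mu_j<\lambda_j$ at the last position $j$ where they differ.
We order the monomials $z_{e_1}\cdots z_{e_k}$ of degree $k$, where $e_1\le\cdots\le e_k$, by their index sequences.
An \emph{$M$-vector} is a vector $(c_0,\ldots,c_p)$ that counts, by degree, a non-empty set of monomials closed under division.

\emph{Macaulay's theorem} \cite{Macaulay} states that if $(c_0,\ldots,c_p)$ is an $M$-vector, then the set formed by the first $c_k$ monomials of each degree $k\le p$ is closed under division.
Its numerical form is needed only in section \ref{S:Counter}.
If $c=\binom{n_k}{k}+\cdots+\binom{n_j}{j}$ with $n_k>\cdots>n_j\ge j\ge1$, put $c^{\langle k\rangle}=\binom{n_k+1}{k+1}+\cdots+\binom{n_j+1}{j+1}$, and put $0^{\langle k\rangle}=0$.
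A non-negative integer vector with $c_0=1$ is an $M$-vector exactly when $c_{k+1}\le c_k^{\langle k\rangle}$ for all $k\ge1$.
Note that $c\le c^{\langle k\rangle}$.

\section{Known Conditions on the $h$-Vectors of Balls}\label{S:Known}

Let $\Delta$ be a triangulated $(d-1)$-ball or, more generally, a homology $(d-1)$-ball in the sense of \cite{Kolins}.
Macdonald's relations \cite{Macdonald} (see \cite[Theorem 3.1]{NS}) give
\begin{equation}\label{E:boundary}
g_i(\partial\Delta)=h_i(\Delta)-h_{d-i}(\Delta).
\end{equation}
Billera and Lee applied this to repeated cones over $\Delta$.
The resulting \emph{Billera--Lee conditions} require that, for each $0\le k\le d+1$, the numbers
\[
u_i=h_i-h_{d+k-i},\qquad 0\le i\le\lfloor (d+k-1)/2\rfloor,
\]
form an $M$-vector.
The first of Kolins' theorems shows that these conditions are not sufficient.

\begin{thm}[Kolins]\label{T:counter}
Let $d\ge6$, $x\ge5$ and $1<y<x$ be integers, and let
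\[
h=\left(1,\ x,\ \tbinom x2,\ \tbinom{x+1}3-2,\ \ldots,\ \tbinom{x+1}3-2,\ \tbinom x2-\tbinom y2-1,\ x-y,\ 0\right)
\]
have $d+1$ entries.
Then $h$ satisfies the Billera--Lee conditions, but it is not the $h$-vector of a homology $(d-1)$-ball.
\end{thm}

The second is the construction theorem.
We state it for both parities of $d$ and include the shellability proved in the appendix of \cite{Kolins}.

\begin{thm}[Kolins]\label{T:Kolins}
Let $d\ge2$ and $m=\lfloor d/2\rfloor$.
Suppose that the integer vector $h=(1,h_1,\ldots,h_{d-1},0)$ has the following properties:
\begin{itemize}
\item[(a)] $(g_0,\ldots,g_{m-1},\max\{g_m,0\})$ is an $M$-vector;
\item[(b)] $(h_i-h_{d-i})_{0\le i<d/2}$ is an $M$-vector;
\item[(c)] $h_{\lceil d/2\rceil}\ge\cdots\ge h_{d-1}\ge0$.
\end{itemize}
Then $h$ is the $h$-vector of a shellable $(d-1)$-ball.
\end{thm}

\section{The Counterexamples}\label{S:Counter}

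The count of missing triangles below is in substance that of \cite{Kolins}.
The new step is a count of the missing edges of the boundary.
It replaces both the removal of a facet and the appeal to Barnette's theorem.

\begin{proof}[Proof of Theorem \ref{T:counter}]
Since $\binom x2-\binom y2\ge2(x-y)$, we have $h_3\ge h_4\ge\cdots\ge h_d=0$.
So for every $k$ the entries $u_3,u_4,\ldots$ are non-negative and weakly decreasing, and only $(u_1,u_2,u_3)$ has to be examined.
For $k=0$ it is $(y,\binom y2+1,0)$, the last entry being absent if $d=6$.
For $k=1$ it is $(x,\binom{x-1}2+\binom{y-1}1,\binom x3+\binom y2-1)$.
For $k\ge2$ it is $(x,\binom x2,u_3)$ with $u_3<\binom{x+1}3$.
Macaulay's inequalities hold in each case.

By the definition of the $h$-vector, a complex of dimension $e-1$ has $e+h_1$ vertices, $\binom{h_1+1}2-h_2$ pairs of vertices that are not faces, and
\[
\tbinom{h_1+2}3-h_3+(e-2)\left(\tbinom{h_1+1}2-h_2\right)
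\]
triples that are not faces.
Suppose that $\Delta$ is a homology ball with $h$-vector $h$.
Then $\Delta$ has $d+x$ vertices, $x$ missing edges, and $(d-2)x+\binom{x+1}2+2$ missing triples.
By (\ref{E:boundary}), $\partial\Delta$ has $d+y$ vertices and $y-1$ missing edges.

Let $\Gamma$ be the graph formed by the $x$ missing edges of $\Delta$, and let $v$ be a vertex of maximum degree $s$ in $\Gamma$.
If $s=x$, then $v$ has only $d-1$ neighbors in $\Delta$, so it lies in a single facet and belongs to $\partial\Delta$.
It then lies in at least $y$ missing edges of $\partial\Delta$, which is impossible.
Hence $s<x$.

Let $D$ be the number of pairs of disjoint edges of $\Gamma$, and let $T$ be the number of triangles of $\Gamma$.
By inclusion--exclusion, the number of triples containing an edge of $\Gamma$ is
\[
x(d+x-2)-\left(\tbinom x2-D\right)+T=(d-2)x+\tbinom{x+1}2+D+T.
\]
All these triples are missing from $\Delta$, so $D+T\le2$.
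If $s=1$, then $D=\binom x2>2$.
If $s\ge2$, consider any of the $x-s$ edges of $\Gamma$ that avoid $v$.
Either it is disjoint from at least $s-1$ of the edges at $v$, or it forms a triangle with two of them and is disjoint from the other $s-2$.
Thus $D+T\ge(s-1)(x-s)\ge x-2\ge3$, a contradiction.
\end{proof}

\section{The Construction}\label{S:Const}

We prove the following theorem, which contains Theorem \ref{T:Kolins}.

\begin{thm}\label{T:main}
Let $h=(h_0,\ldots,h_d)$ be an integer vector with $h_0=1$ and $h_d=0$.
Put $g_k=h_k-h_{k-1}$ and $\gamma_k=h_k-h_{d-k}$.
Suppose that, for some integer $p$ with $0\le p\le d/2$,
\begin{itemize}
\item[(i)] $(g_0,\ldots,g_p)$ is an $M$-vector;
\item[(ii)] $(\gamma_0,\ldots,\gamma_p)$ is an $M$-vector;
\item[(iii)] $h_p\ge h_{p+1}\ge\cdots\ge h_d$.
\end{itemize}
Then $h$ is the $h$-vector of a shellable $(d-1)$-ball.
\end{thm}

\subsection{Choosing the Monomials}

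Let $E$ be the set of weakly increasing sequences $\lambda=(\lambda_1,\ldots,\lambda_p)$ of non-negative integers.
We identify $\lambda$ with the monomial $\prod_{\lambda_j>0}z_{\lambda_j}$, so that $\deg\lambda$ is the number of non-zero entries.
For $X\subseteq E$, let $X_{\le k}$ be the set of elements of $X$ of degree at most $k$.
We write $\mu\le\lambda$ for the entrywise order.
Words such as ``first'' and ``last'', when applied to elements of $E$, refer to $\prec$.

Let $\Lambda$ consist of the first $g_k$ sequences of degree $k$, for each $0\le k\le p$.
Then $|\Lambda_{\le k}|=h_{\min(k,p)}$, and $\Lambda$ is closed under division by (i) and Macaulay's theorem.

\begin{lemma}\label{L:down}
If $\lambda\in\Lambda$, $\mu\prec\lambda$ and $\deg\mu\le\deg\lambda$, then $\mu\in\Lambda$.
In particular, $\Lambda$ is closed downward under $\le$.
\end{lemma}

\begin{proof}
Let $k=\deg\lambda$, and form $\mu'$ by changing each zero among the last $k$ entries of $\mu$ to a one.
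Let $j$ be the last position where $\mu$ and $\lambda$ differ.
If $\mu_j>0$ then $\mu'\prec\lambda$, and if $\mu_j=0$ then $\mu'\le\lambda$.
Since $\deg\mu'=k$, in both cases $\mu'\in\Lambda$.
Finally, $\mu$ divides $\mu'$.
\end{proof}

For $p\le i\le d$, define
\[
K_i=\text{the set of the last $h_i$ elements of }\Lambda_{\le d-i}.
\]
There are enough elements, by (ii) if $d-i\le p$ and by (iii) otherwise.
These sets will index the facets that we keep.

\begin{lemma}\label{L:nested}
$K_p\supseteq K_{p+1}\supseteq\cdots\supseteq K_d$.
\end{lemma}

\begin{proof}
Let $p\le i<d$ and $k=d-i$.
If $k>p$, then $K_i$ and $K_{i+1}$ are final segments of $\Lambda$, and (iii) gives $K_{i+1}\subseteq K_i$.
Let $k\le p$.
The set $J=\Lambda_{\le k}\setminus K_i$ consists of the first $\gamma_k$ elements of $\Lambda_{\le k}$, while $K_{i+1}$ omits the first $\gamma_{k-1}$ elements of $\Lambda_{\le k-1}$.
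As $J_{\le k-1}$ is an initial segment of $\Lambda_{\le k-1}$, it suffices to show that $|J_{\le k-1}|\le\gamma_{k-1}$.

If $J$ contains all $g_k$ elements of $\Lambda$ of degree $k$, then (iii) gives
\[
|J_{\le k-1}|=\gamma_k-g_k=h_{k-1}-h_i\le h_{k-1}-h_{i+1}=\gamma_{k-1}.
\]
Otherwise some element of $\Lambda$ of degree $k$ comes after all of $J$.
By Lemma \ref{L:down}, $J$ then consists of the first $\gamma_k$ elements of $E_{\le k}$.
Read the last $k$ entries of each sequence as the indices of a monomial of degree $k$ in $z_0,z_1,\ldots$.
Then $J$ becomes the set of the first $\gamma_k$ such monomials, and $J_{\le k-1}$ becomes the set of multiples of $z_0$ among them.
By (ii) and Macaulay's theorem, their quotients by $z_0$ are among the first $\gamma_{k-1}$ monomials of degree $k-1$.
\end{proof}

\subsection{The Facets}

For $\lambda\in E$, let
\[
P(\lambda)=\bigcup_{j=1}^p\{\lambda_j+2j-1,\ \lambda_j+2j\}.
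\]
This is a union of $p$ disjoint \emph{pairs}, each with a left end and a right end.
Let $L(\lambda)$ be the set of left ends.
A \emph{run} of a set of integers is a maximal interval contained in it.
The sets $P(\lambda)$ are exactly the sets of $2p$ positive integers whose runs all have even size.

\begin{lemma}\label{L:interlace}
If $x_1<y_1<\cdots<x_p<y_p$, where every $x_j$ is in $P(\nu)$ and every $y_j$ is in $P(\lambda)$, then $\nu\le\lambda$.
In particular, $L(\lambda)\subseteq P(\nu)$ implies $\nu\le\lambda$.
\end{lemma}

\begin{proof}
No two of the $x_j$ are consecutive integers, so $x_j$ lies in the $j$th pair of $P(\nu)$.
Likewise $y_j$ lies in the $j$th pair of $P(\lambda)$.
Thus $\nu_j+2j-1\le x_j<y_j\le\lambda_j+2j$.
For the last assertion, take the $x_j$ and $y_j$ to be the left and right ends of $P(\lambda)$.
\end{proof}

Let $A$ be obtained from some $P(\lambda)$ by deleting one element.
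Then $A$ has exactly one run $[a,b]$ of odd size.
Call $\mu\in E$ a \emph{completion} of $A$ if $A\subset P(\mu)$.
The added element must be $a-1$ or $b+1$, which leaves two possibilities.
\begin{itemize}
\item If $a>1$, there are two completions. The smaller under $\le$ adds $a-1$ as a left end, and the larger adds $b+1$ as a right end.
\item If $a=1$, then $\lambda$ is the only completion. This happens exactly when $A=P(\lambda)\setminus\{2j\}$ for some $j$ with $\lambda_j=0$.
\end{itemize}
Let $\C$ be the family of those $A$ that have one completion in $\Lambda$ and another outside $\Lambda$.
By Lemma \ref{L:down}, the one in $\Lambda$ is the smaller.
For $A\in\C$ we have $a>1$, so the longest interval $[1,l]$ contained in $A$ has even size $l\ge0$.

Take a set $\sigma=\{v_p,\ldots,v_{d-p}\}$ of $d+1-2p$ new vertices.
Extend the notation by putting $v_{d-p+j}=2j$ for $1\le j\le p$.
The set $F(\lambda)=\sigma\cup P(\lambda)$ has $d+1$ elements.
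Let $\Sigma$ be the family of $d$-sets that lie in $F(\lambda)$ for exactly one $\lambda\in\Lambda$.
(These are the facets of the Billera--Lee sphere, but we do not need that fact.)
The description of completions shows that the members of $\Sigma$ are of two types:
\begin{itemize}
\item \emph{type one:} the sets $\sigma\cup A$ with $A\in\C$;
\item \emph{type two:} the sets $G(\lambda,i)=F(\lambda)\setminus\{v_i\}$ with $p\le i\le d$ and $\lambda\in\Lambda_{\le d-i}$.
\end{itemize}
Indeed, the indices $i\le d-p$ account for the sets that do not contain $\sigma$.
The indices $i=d-p+j$ account for the sets $\sigma\cup A$ in which $A$ has only one completion, because $\lambda_j=0$ means $\deg\lambda\le p-j$.
Distinct pairs $(\lambda,i)$ give distinct sets.

Writing $A=\{a_1<\cdots<a_{2p-1}\}$, define
\[
r(\sigma\cup A)=\{a_k: k\text{ is even and }a_k>k\},\qquad
r(G(\lambda,i))=L(\lambda)\cup\{v_p,\ldots,v_{i-1}\}.
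\]
The first set has fewer than $p$ elements.
The second is a subset of $G(\lambda,i)$ with exactly $i$ elements, since any integer among $v_p,\ldots,v_{i-1}$ is a right end of $P(\lambda)$.

\begin{lemma}\label{L:count}
For $0\le i\le d$, exactly $h_{\min(i,\,p,\,d-i)}$ members $G$ of $\Sigma$ have $|r(G)|=i$.
\end{lemma}

\begin{proof}
For $i\ge p$ these are the sets $G(\lambda,i)$, and there are $|\Lambda_{\le d-i}|$ of them.

Let $i<p$ and $j=p-1-i$.
For $A\in\C$ we have $|r(\sigma\cup A)|\le i$ exactly when $[1,2j]\subseteq A$.
Consider all ways of choosing $\lambda\in\Lambda$ with $[1,2j]\subseteq P(\lambda)$ and deleting from $P(\lambda)$ an element greater than $2j$.
Half of them delete a left end and half delete a right end.
A resulting set with two completions in $\Lambda$ arises once in each half.
The other left deletions give the members of $\C$ that contain $[1,2j]$.
The other right deletions give the sets $P(\lambda)\setminus\{2t\}$ with $\lambda\in\Lambda$, $j<t\le p$ and $\lambda_t=0$.
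So the number of $G$ with $|r(G)|\le i$ is
\[
\sum_{t=j+1}^p|\Lambda_{\le p-t}|=h_0+\cdots+h_i.
\]
Taking differences completes the proof.
\end{proof}

\subsection{The Shelling}

List the members of $\Sigma$ in three consecutive groups:
\begin{enumerate}
\item the sets $\sigma\cup A$ of type one, in increasing lexicographic order of the vectors $(a_1,-a_2,a_3,-a_4,\ldots,a_{2p-1})$;
\item the sets $G(\lambda,i)$ with $\lambda\in K_i$;
\item the remaining sets $G(\lambda,i)$.
\end{enumerate}
Within each of the last two groups, order by increasing $i$, and for equal $i$ by decreasing $\lambda$ in the order $\prec$.

\begin{lemma}\label{L:new}
For every $G\in\Sigma$, no earlier member of $\Sigma$ contains $r(G)$.
\end{lemma}

\begin{proof}
First let $G=\sigma\cup A$ be of type one, and suppose that $r(G)$ lies in an earlier member $\sigma\cup B$.
Write $B=\{b_1<\cdots<b_{2p-1}\}$, and let $k$ be the first index with $a_k\ne b_k$.

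If $k$ is even, then $a_k<b_k$, so $a_k\notin B$.
Hence $a_k\notin r(G)$, which means that $a_k=k$.
The longest interval $[1,l]$ in $B$ then has odd size $k-1$, contrary to $B\in\C$.

If $k$ is odd, then $b_k<a_k$.
So $a_t>t$ for all $t\ge k$, and $a_{k+1},a_{k+3},\ldots,a_{2p-2}$ lie in $r(G)\subseteq B$.
Therefore the $2p$ numbers
\[
a_1<\cdots<a_{k-1}<b_k<a_k<\cdots<a_{2p-1}
\]
lie alternately in $B$ and in $A$, beginning with $B$.
Choose a completion $\nu\notin\Lambda$ of $B$ and a completion $\lambda\in\Lambda$ of $A$.
Lemma \ref{L:interlace} gives $\nu\le\lambda$, contrary to Lemma \ref{L:down}.

Now let $G=G(\lambda,i)$, and let $G'\ne G$ be a member of $\Sigma$ containing $r(G)$.
By Lemma \ref{L:interlace}, any $\nu\in E$ with $G'\subset F(\nu)$ satisfies $\nu\le\lambda$, and so lies in $\Lambda$.
Thus $G'$ is not of type one, and $G'=G(\mu,k)$ with $\mu\le\lambda$.
Also $k\ge i$, since $v_p,\ldots,v_{i-1}\in G'$.
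So $G'$ comes after $G$ if the two are in the same group.
If $G'$ is in the second group, then $\mu\in K_k\subseteq K_i$ by Lemma \ref{L:nested}.
Since $K_i$ is a final segment of $\Lambda_{\le d-i}$, it also contains $\lambda$, and $G$ is in the second group too.
In every case $G'$ comes after $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $N=|\Sigma|$, and consider the complex generated by $\Sigma$.
Each ridge $\rho$ lies in an even number of facets.
Indeed, every $F(\lambda)$ containing $\rho$ has exactly two $d$-subsets containing $\rho$, and a $d$-set outside $\Sigma$ lies in $F(\lambda)$ for either zero or two elements $\lambda\in\Lambda$.
So there are at most $dN/2$ ridges, with equality only if each lies in exactly two facets.

The numbers in Lemma \ref{L:count} are unchanged when $i$ is replaced by $d-i$.
Hence there are exactly $dN/2$ pairs $(G,w)$ with $G\in\Sigma$ and $w\in G\setminus r(G)$.
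For such a pair, Lemma \ref{L:new} shows that $G$ is the first facet containing $G\setminus\{w\}$.
Different pairs therefore give different ridges.
It follows that every ridge lies in exactly two facets, and that every ridge contains $r(G)$, where $G$ is the first of the two.

If $w\in r(G)$, then $G\setminus\{w\}$ does not contain $r(G)$, so it lies in a facet earlier than $G$.
This proves (S2), and Lemma \ref{L:new} is (S1).
Our list is therefore a shelling.

Let $\Delta$ be generated by the first two groups.
It is shellable, and none of its ridges lies in more than two facets.
The number of its restriction faces of size $i$ is $h_i$, by Lemma \ref{L:count} for $i<p$ and because $|K_i|=h_i$ for $i\ge p$.
Since $h_d=0$, $\Delta$ is a ball.
\end{proof}

For example, let $h=(1,2,3,1,0)$ and $p=2$, and write $v=v_2$.
Then $\Lambda=K_2=\{00,01,11\}$, $K_3=\{01\}$ and $K_4=\emptyset$.
The shelling of $\Delta$ is
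\[
\begin{array}{c|ccccccc}
G&v125&v235&v345&2345&1245&1234&v145\\ \hline
r(G)&\emptyset&3&4&24&14&13&v14
\end{array}
\]
and the discarded facets are $v134$ and $v123$.

\section{Consequences}\label{S:Cons}

\begin{proof}[Proof of Theorem \ref{T:Kolins}]
We have $h_m\ge h_{m+1}$, by (b) if $d$ is odd and by (c) if $d$ is even.
Thus $h_m\ge\cdots\ge h_d$.
Take $p=m$ if $g_m\ge0$, and $p=m-1$ otherwise.
Then (iii) holds, and (i) follows from (a).
The vector in (ii) is an initial segment of the vector in (b), except when $p=d/2$, in which case it is that vector followed by a zero.
So Theorem \ref{T:main} applies.
\end{proof}

Lee and Schmidt \cite{LS} showed that every vector with $h_0=1$ and $h_1\ge\cdots\ge h_d=0$ is the $h$-vector of a ball.
This is the case $p=1$ of Theorem \ref{T:main}, or the case $p=0$ if $h_1=0$.
They also realize these balls as regular triangulations, a property that we do not address.
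Intermediate values of $p$ give vectors covered by neither result.
For instance, $(1,3,6,5,5,4,3,1,0)$ satisfies (i)--(iii) with $p=2$, but it has $h_1<h_2$ and it violates (a).

Attaching a simplex along a boundary ridge, using a new vertex, raises $h_1$ by one and leaves the other entries unchanged.
By \cite{GMN}, the $h$-vector of every ball of dimension five or six is obtained from a vector as in Theorem \ref{T:Kolins} by repeating this operation.
Section \ref{S:Const} thus supplies the constructive half of that characterization.

\end{document}
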